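\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\triangleq}
\newcommand{\card}[1]{\lvert #1\rvert}

\begin{document}

\title{Online Coded Caching by Periodic Flushing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We revisit online coded caching, in which a server feeds several
    cache-equipped users over one broadcast link while a set of $N$
    popular files drifts over time. Pedarsani, Maddah-Ali, and Niesen
    proved that the best long-term average rate lies between $R/12$ and
    $2R+6$, where $R$ is the rate of decentralized offline coded caching.
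    Their upper bound rests on the steady-state analysis of a Markov
    chain. We replace that analysis by a count: fewer than $2N$ files can
    be requested during $N$ consecutive time slots. Caches with room for
    parts of $2N$ files can therefore be emptied every $N$ slots and need
    no eviction rule in between. Together with a short cut-set argument,
    this gives a self-contained proof of the theorem, with the sharper
    bounds $R/8$ and $2R+3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A cache lowers the load on a network only as long as it holds content
that users still want. When popularity changes, the cache has to learn of
the change from the requests, and it has to be refilled over the same
link whose load it is meant to reduce. In this paper, we give a short
proof that this costs little, even when many caches share the link.

For a single cache, this is the classical paging problem. Sleator and
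Tarjan~\cite{sleator85} showed that simple eviction rules compete well
with a clairvoyant cache of smaller size, and even the rule that empties
the cache whenever it is full has such a guarantee~\cite{karlin88}. For
several caches on a broadcast link, Maddah-Ali and
Niesen~\cite{maddah-ali14, maddah-ali15} showed that the load can be
reduced much further by \emph{coded caching}, in which one transmission
serves several different requests. Their schemes are offline: the popular
files are fixed, and the caches are filled for free.

Pedarsani, Maddah-Ali, and Niesen~\cite{pedarsani13} introduced the online
problem and proved that its optimal rate is approximately the offline
one. Their scheme stores parts of more files than are popular, sends
missing files uncoded, and evicts files at random. The difficult step is
to bound the average number of missing files. For this, they show that
the number of cached popular files is an ergodic Markov chain, derive a
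steady-state equation involving its mean and variance, and estimate the
roots of the resulting quadratic. Later work on online edge
caching~\cite{azimi17} imports this estimate, and we know of no other
proof of the theorem.

In this paper, we keep the extra room and the uncoded transmission of
missing files from~\cite{pedarsani13}, but drop the eviction rule. The
users simply empty their caches every $N$ slots, where $N$ is the number
of popular files. Fewer than $2N$ files are requested between two
flushes, and each of them is missing once. This one count gives both the
memory constraint and the number of missing files, and it involves no
probability. The device comes from paging, where flushing appears
in~\cite{karlin88} and the number of distinct pages in a time window is
used in~\cite{denning68, albers05}. Our contribution is to observe that it
replaces the entire stochastic analysis in~\cite{pedarsani13}.

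The lower bound in~\cite{pedarsani13} is quoted from the offline
literature, where the factor $12$ is stated for worst-case requests. We
prove it directly for random requests. The method is not new: it is the
cut-set bound of~\cite{maddah-ali14}, averaged over the requests in the
spirit of~\cite{niesen17}. Sharper offline bounds, at the price of longer
arguments, can be found in~\cite{wang16, wang17}.

Section~\ref{sec:background} derives the coded delivery that we use, and
Section~\ref{sec:problem} describes the model. Section~\ref{sec:main}
presents the algorithm and the theorem, which is proved in
Section~\ref{sec:proof}.

\section{Background on Coded Caching}
\label{sec:background}

Consider $K$ users, files of $F$ bits, and caches of $MF$ bits, and write
$[K] \defeq \{1,\dots,K\}$. For $N$ files and $0 < M \leq N$, the offline
scheme of~\cite{maddah-ali15} has rate
\begin{equation}
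    \label{eq:rate}
    R(M,N,K)
    \defeq \Bigl(\frac{N}{M}-1\Bigr)\bigl(1-(1-M/N)^K\bigr)
    = \sum_{k=1}^K (1-M/N)^k.
\end{equation}
The sum shows that $R(M,N,K) \leq K$ and that
\begin{equation}
    \label{eq:identity}
    R(M,N,K)+1 = \frac{N}{M}\bigl(1-(1-M/N)^{K+1}\bigr).
\end{equation}

We now derive a version of this scheme in which a fixed partition takes
the place of random caching. Suppose the caches are dimensioned for
$N' \geq M$ files, and set $q \defeq M/N'$. Cut every file into subfiles,
one for each set $\mc{S} \subseteq [K]$, of size\footnote{These sizes are
integers if $M$ is rational and $F$ is a multiple of a suitable integer.
An irrational $M$ is approximated from below, using that~\eqref{eq:rate}
is continuous in $M$.}
\begin{equation*}
    q^{\card{\mc{S}}}(1-q)^{K-\card{\mc{S}}}F.
\end{equation*}
The \emph{share} of user $k$ in a file consists of the subfiles with
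$k\in\mc{S}$. By the binomial theorem, the subfiles add up to $F$ bits and
a share has $qF$ bits. Thus a cache can hold $N'$ shares.

Suppose that each user requests one file, and that every user holds its
share of each requested file. Let $V_{\mc{S}}(k)$ be subfile $\mc{S}$ of
the file requested by user $k$. The server sends the bitwise sums
\begin{equation}
    \label{eq:xor}
    \bigoplus_{k\in\mc{S}} V_{\mc{S}\setminus\{k\}}(k),
    \qquad \emptyset \neq \mc{S} \subseteq [K].
\end{equation}
A user $k\in\mc{S}$ holds every term of this sum except
$V_{\mc{S}\setminus\{k\}}(k)$, and so recovers that term. As $\mc{S}$
ranges over the sets containing $k$, the user obtains all of its file
outside its share. The terms of each sum have equal length, so the total
length of~\eqref{eq:xor}, divided by $F$, is
\begin{equation}
    \label{eq:length}
    \sum_{\mc{S}\neq\emptyset}
    q^{\card{\mc{S}}-1}(1-q)^{K-\card{\mc{S}}+1}
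    = \frac{1-q}{q}\bigl(1-(1-q)^K\bigr)
    = R(M,N',K).
\end{equation}

\begin{example}[\emph{Two Users~\cite{maddah-ali15}}]
    \label{eg:two}
    For $K=2$ and $q=1/2$, a file $A$ is cut into quarters
    $A_\emptyset, A_1, A_2, A_{1,2}$. If the requests are $(A,B)$,
    then~\eqref{eq:xor} consists of $A_\emptyset$, $B_\emptyset$, and
    $A_2\oplus B_1$, for a rate of $3/4$.
\end{example}

\section{Problem Setting}
\label{sec:problem}

The model is that of~\cite{pedarsani13}. A server holding all files
broadcasts without noise to $K$ users, each with a cache of $MF$ bits. In
slot $t = 1,2,\dots$ there is a set $\mc{N}_t$ of $N \geq K$ popular files.
Between consecutive slots, with probability $p$, one uniformly chosen
popular file is replaced by a file never seen before; otherwise the set
stays the same. Given $\mc{N}_t$ and the past, the request vector
$d_t = (d_t(1),\dots,d_t(K))$ is drawn uniformly without replacement from
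$\mc{N}_t$. The server answers with a message of $R_tF$ bits, and user $k$
has to decode file $d_t(k)$ from this message and its cache.

A scheme is \emph{online} if it obeys two restrictions. First, the server
chooses its message from $d_t$ and the current cache contents alone.
Second, each user computes its next cache content from its current one,
the current message, and the requests $d_1,\dots,d_t$. The long-term
average rate of a scheme is
\begin{equation*}
    \bar{R} \defeq \limsup_{T\to\infty}\frac{1}{T}\sum_{t=1}^T \E(R_t),
\end{equation*}
and $\bar{R}^\star$ is the infimum of the rates that online schemes attain
for arbitrarily large $F$.

We use the customary conventions. The requests are known to all parties.
The names of the cached files are part of the cache state but are not
charged to the memory. The contents of the files are independent, uniform,
and independent of the popular sets and the requests. The length of a
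message does not depend on these contents.\footnote{Self-delimiting
messages of variable length would do as well. We use only that the entropy
of a message is at most its expected length.} Decoding may be required to
be exact, or to fail in each slot with probability at most $\varepsilon$,
where $\varepsilon\to 0$ as $F\to\infty$. Our scheme decodes exactly and
our lower bound allows errors, so the results hold under either
requirement.

\section{Main Results}
\label{sec:main}

Section~\ref{sec:main_algo} describes the algorithm, and
Section~\ref{sec:main_theory} states the bounds on the optimal rate.

\subsection{A Coded Caching Algorithm with Periodic Flushing}
\label{sec:main_algo}

Algorithm~\ref{alg:flush} uses the shares of Section~\ref{sec:background}
with $N' = 2N$. All users hold shares of the same list $\mc{C}$ of files,
which is initially empty.

\begin{algorithm}[htbp]
    \caption{Coded caching with periodic flushing, slot $t$.}
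    \label{alg:flush}
    \begin{algorithmic}[1]
        \Procedure{Delivery}{}
        \State Server sends uncoded each requested file that is not in
        $\mc{C}$ \label{line:uncoded}
        \State Each user stores its share of these files, and they join
        $\mc{C}$ \label{line:store}
        \State Server sends the sums~\eqref{eq:xor} \label{line:coded}
        \EndProcedure
        \Procedure{Cache Update}{}
        \State If $N$ divides $t$, all users empty their caches, and
        $\mc{C}\gets\emptyset$ \label{line:flush}
        \EndProcedure
    \end{algorithmic}
\end{algorithm}

After Line~\ref{line:store}, every user holds its share of every requested
file, so Line~\ref{line:coded} lets all users decode. The scheme is
online: the message is determined by $d_t$ and the list of cached files,
and a user needs only its cache, the message, and the requests (whose
number reveals $t$) to perform its update.

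\begin{example}[\emph{Periodic Flushing}]
    Let $N=M=3$ and $K=2$. Then $q=1/2$, and Line~\ref{line:coded} has
    rate $3/4$ as in Example~\ref{eg:two}. Suppose that the first three
    request vectors are $(A,B)$, $(D,A)$, and $(B,D)$. The server sends
    $A$ and $B$ uncoded in the first slot, $D$ in the second, and no file
    in the third. The three rates are $11/4$, $7/4$, and $3/4$. The caches
    are then emptied.
\end{example}

\subsection{Theoretical Results}
\label{sec:main_theory}

We prove the following form of \cite[Theorem~1]{pedarsani13}, where the
constants $1/8$ and $3$ below are $1/12$ and $6$.

\begin{theorem}
    \label{thm:main}
    For all $N \geq K \geq 1$, $0 < M \leq N$, and $0 \leq p \leq 1$, the
    optimal online rate satisfies\footnote{The theorem also holds for
    $M=0$, with $R(0,N,K) \defeq K$. The upper bound is then trivial, and
    the proof of the lower bound is unchanged.}
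    \begin{equation*}
        \frac{1}{8}R(M,N,K) \leq \bar{R}^\star \leq 2R(M,N,K)+3.
    \end{equation*}
\end{theorem}

The proof, given in Section~\ref{sec:proof}, uses no outside result beyond
basic properties of entropy and Fano's inequality. The upper bound needs
only that at most one file becomes popular per slot. It therefore holds
even if an adversary chooses the arrivals, the departures, and the
requests. The lower bound needs only that the caches are filled before the
requests are drawn, so it also applies to offline schemes.

Flushing is chosen here for ease of analysis. For practical use,
\cite{pedarsani13} recommends least-recently sent (LRS) eviction, but
analyzes random eviction in its place. The appendix, which is not needed
for Theorem~\ref{thm:main}, shows that our count covers the LRS rule as
well.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout, we abbreviate $R \defeq R(M,N,K)$.

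\subsection{Upper Bound in Theorem~\ref{thm:main}}
\label{sec:proof_upper}

Run Algorithm~\ref{alg:flush}, and consider a block of $N$ slots that
starts with empty caches and ends with a flush. There are $N$ popular
files in its first slot, and each later slot brings at most one more.
Hence \emph{fewer than $2N$ distinct files are requested in the block}.

It follows that a user never holds more than $2N$ shares, so the memory
constraint is met. Moreover, a requested file stays in $\mc{C}$ until the
block ends, so Line~\ref{line:uncoded} sends it once. This is at most $2N$
files per block, or two per slot on average. By~\eqref{eq:length},
Line~\ref{line:coded} has rate $R(M,2N,K)$ in every slot. Therefore
\begin{equation*}
    \bar{R}^\star \leq R(M,2N,K)+2.
\end{equation*}
Finally, \eqref{eq:identity} gives, for every $N' \geq N$,
\begin{equation}
    \label{eq:scale}
    R(M,N',K)+1
    \leq \frac{N'}{M}\bigl(1-(1-M/N)^{K+1}\bigr)
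    = \frac{N'}{N}(R+1).
\end{equation}
With $N'=2N$, we obtain $\bar{R}^\star \leq 2R+3$. \hfill\IEEEQED

\subsection{Lower Bound in Theorem~\ref{thm:main}}
\label{sec:proof_lower}

We may assume $R>0$. Set
\begin{equation*}
    s \defeq \lceil R/2 \rceil, \qquad
    m \defeq \lceil N/s \rceil.
\end{equation*}
Since $R \leq K \leq N$, we have $1 \leq s \leq K$ and $m \leq 2N/s$. We
show that $s$ caches and $m$ messages determine all popular files.

Fix a scheme with error probability at most $\varepsilon$, and fix a slot
$t$. List the files of $\mc{N}_t$ in a fresh, uniformly random order
$f_1,\dots,f_N$, with indices read modulo $N$, and form the request vectors
\begin{equation*}
    d^i \defeq (f_{is+1},\dots,f_{is+K}), \qquad 0 \leq i < m.
\end{equation*}
Let $X^i$ be the message that the server would send in slot $t$ if $d_t$
were $d^i$. Given $\mc{N}_t$ and the past, each $d^i$ has the same
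distribution as $d_t$, and the caches do not depend on $d_t$. Hence each
$X^i$ has expected length $\E(R_t)F$ and is decoded wrongly with
probability at most $\varepsilon$.

Let $W$ be the contents of $f_1,\dots,f_N$, let $Z$ be the caches of users
$1,\dots,s$ at the start of slot $t$, and let
$X \defeq (X^0,\dots,X^{m-1})$. Let $G$ collect the popular sets so far,
the earlier requests, the random order, and any random choices of the
scheme. Given $G$, the string $W$ consists of $NF$ uniform bits. The first
$s$ entries of the vectors $d^i$ together cover $f_1,\dots,f_N$, so $W$ can
be decoded from $(Z,X,G)$ with error probability at most $m\varepsilon$.
By Fano's inequality~\cite{cover06},
$H(W\mid Z,X,G) \leq 1+m\varepsilon NF$, and thus
\begin{align*}
    NF
    & \leq H(Z\mid G)+H(X\mid G)+H(W\mid Z,X,G) \\
    & \leq sMF+m\E(R_t)F+1+m\varepsilon NF.
\end{align*}
Averaging over $t$ and then letting $F\to\infty$ and $\varepsilon\to 0$
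yields $N \leq sM+m\bar{R}^\star$. Now $m \leq 2N/s$, and
$M/N \leq 1/(R+1)$ by~\eqref{eq:identity}. Therefore
\begin{equation*}
    \bar{R}^\star
    \geq \frac{s}{2}\Bigl(1-\frac{sM}{N}\Bigr)
    \geq \frac{s(R+1-s)}{2(R+1)}.
\end{equation*}
The numbers $s$ and $R+1-s$ are both at least $R/2$, and the larger of them
is at least $(R+1)/2$. Their product is thus at least $R(R+1)/4$, which
gives $\bar{R}^\star \geq R/8$. \hfill\IEEEQED

\appendices

\section{Least-Recently Sent Eviction}
\label{sec:appendix}

Fix $\alpha>1$, and run Algorithm~\ref{alg:flush} with shares dimensioned
for $N' \defeq \lfloor \alpha N\rfloor$ files. Replace
Line~\ref{line:flush} by the LRS rule of~\cite{pedarsani13}: if $\mc{C}$
has more than $N'$ files, keep the $N'$ that were most recently requested
by any user. All users break ties by the same rule, a point raised
in~\cite{peter21}. This scheme is online, and it carries at most $N'$
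shares from one slot to the next.

\begin{proposition}
    With $R \defeq R(M,N,K)$, this scheme has rate
    \begin{equation*}
        \bar{R} \leq \alpha(R+1)+\frac{1}{\alpha-1}.
    \end{equation*}
\end{proposition}

\begin{IEEEproof}
    Divide time into blocks of $L \defeq N'-N+1 > (\alpha-1)N$ slots. At
    most $N+L-1 = N'$ files are requested in a block. At any time, those
    already requested in the current block are more recent than all other
    files, so none of them is evicted during the block. Each is therefore
    sent uncoded at most once in the block. By~\eqref{eq:length}
    and~\eqref{eq:scale},
    \begin{equation*}
        \bar{R} \leq R(M,N',K)+\frac{N'}{L}
        \leq \alpha(R+1)-1+\frac{\alpha}{\alpha-1},
    \end{equation*}
    which is the claimed bound.
\end{IEEEproof}

The value $\alpha=1.4$ suggested in~\cite{pedarsani13} gives
$\bar{R} \leq 1.4R+3.9$. The choice $\alpha = 1+1/\sqrt{R+1}$ gives
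$\bar{R}^\star \leq R+1+2\sqrt{R+1}$.

\begin{thebibliography}{99}

\bibitem{sleator85}
D.~D. Sleator and R.~E. Tarjan, ``Amortized efficiency of list update and
paging rules,'' \emph{Commun. ACM}, vol.~28, pp.~202--208, 1985.

\bibitem{karlin88}
A.~R. Karlin, M.~S. Manasse, L.~Rudolph, and D.~D. Sleator, ``Competitive
snoopy caching,'' \emph{Algorithmica}, vol.~3, pp.~79--119, 1988.

\bibitem{maddah-ali14}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~2856--2867, 2014.

\bibitem{maddah-ali15}
M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains
order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.},
vol.~23, pp.~1029--1040, 2015.

\bibitem{pedarsani13}
R.~Pedarsani, M.~A. Maddah-Ali, and U.~Niesen, ``Online coded caching,''
arXiv:1311.3646, Nov. 2013 (the version referred to here). Journal version
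in \emph{IEEE/ACM Trans. Netw.}, vol.~24, pp.~836--845, 2016.

\bibitem{azimi17}
S.~M. Azimi, O.~Simeone, A.~Sengupta, and R.~Tandon, ``Online edge caching
and wireless delivery in fog-aided networks with dynamic content
popularity,'' arXiv:1711.10430, 2017.

\bibitem{denning68}
P.~J. Denning, ``The working set model for program behavior,''
\emph{Commun. ACM}, vol.~11, pp.~323--333, 1968.

\bibitem{albers05}
S.~Albers, L.~M. Favrholdt, and O.~Giel, ``On paging with locality of
reference,'' \emph{J. Comput. Syst. Sci.}, vol.~70, pp.~145--175, 2005.

\bibitem{niesen17}
U.~Niesen and M.~A. Maddah-Ali, ``Coded caching with nonuniform demands,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~1146--1158, 2017.

\bibitem{wang16}
C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded
caching,'' arXiv:1601.05690, 2016.

\bibitem{wang17}
C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap
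results for coded caching,'' arXiv:1702.04834, 2017.

\bibitem{cover06}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory},
2nd~ed. Wiley, 2006.

\bibitem{peter21}
E.~Peter and B.~S. Rajan, ``Decentralized and online coded caching with
shared caches: Fundamental limits with uncoded prefetching,''
arXiv:2101.09572, 2021.

\end{thebibliography}

\end{document}
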